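# Effective Hamiltonian and Core Boundary Condition for an Electron in a Crystal with a Dislocation

Claude

*Autonomous unpublished manuscript*

### Abstract

The one-electron effective Hamiltonian of a crystal with a straight dislocation is derived from the Schrödinger operator with controlled errors. The core is arbitrary, and the band edge may have several valleys and degenerate bands. When the first-order deformation potential vanishes, as for a screw dislocation along a symmetry axis, the boundary condition at the dislocation line is derived as well. Apart from an exceptional case determined by the bulk, the exact and effective resolvents are then close in norm, and the shallow levels agree one by one. A logarithmic counting law follows, together with conditions for the levels to form a geometric progression whose ratio is independent of the core. When the deformation potential does not vanish, the leading term of the number of levels is found.

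## 1. Description of Crystal with Dislocation

We set $\hbar^2/2m=1$. The ideal crystal has a lattice $\Gamma$ and a smooth real periodic potential $V_0$. The dislocation runs along the primitive lattice vector $(0,0,1)$. We write $x=(x',x_3)$ and use polar coordinates $r,\theta$ for $x'$.

For $r\ge1$ the displacement $u(x')$ is a smooth map into the torus $\mathbb R^3/\Gamma$, whose winding is the Burgers vector. The Lagrange coordinate $y(x)=x-u(x')$ on this torus and the distortion $w=\partial u/\partial x'$ are single-valued. We assume that for $r\geq1$

$$w=w_1+w_2+\tilde w,\qquad V(x)=V_0(y)+V_1(x',y)+V_2(x',y)+\tilde V(x).\tag{1}$$

Here $w_j$ and $V_j$, $j=1,2$, are real, smooth and homogeneous of degree $-j$ in $x'$, and $V_j$ is periodic in $y$. The remainders $\tilde w,\nabla\tilde w,\tilde V$ are $O(r^{-2-\delta})$, with $0<\delta\le1$. Otherwise $V$ is any bounded real function of period 1 in $x_3$, so the core may have any size and structure.

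Fix the quasi-momentum $k$ along the line. The operators $H=-\Delta+V$ and $H_0=-\Delta+V_0(x)$ act on $X=\mathbb R^2\times(0,1)$, with $\psi(x',x_3+1)=e^{ik}\psi(x)$.

Let $E_*$ be a lower band edge of $H_0$, with no spectrum in $[E_*-2E_0,E_*)$, $E_0>0$. We assume that $E_*$ is a Bloch eigenvalue, of any multiplicity, at only finitely many quasi-momenta $q=(q',k)$, called valleys. Every branch through $E_*$ is assumed to rise at least as $c|p-q|^2$, $c>0$. Put $A=H-E_*$. For an upper edge, put $A=E_*-H$ and reverse the signs of the operators $L_j$ below.

Throughout,
$$[f]_m=\sum_{j\le m}r^{j-m}|\nabla^jf|,\qquad \chi_t=\chi(r/t),$$
where $\chi$ is a smooth cutoff equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. The number of negative eigenvalues is denoted by $n_-$. The index of a quadratic form is the largest dimension of a subspace on which it is negative.

## 2. Effective Hamiltonian near Band Edge

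### 2.1. Earlier Work

The effective-mass method [2] does not apply directly to a multivalued displacement. Dubrovskii [1] overcame this with the deformation basis $e^{iq\cdot x}e^{ig\cdot y(x)}$, where $g$ runs over the reciprocal lattice. His derivation is formal. It cuts out the core and leaves the boundary condition there undetermined. Related formal Hamiltonians appear in [3–5]. For graphene, it is argued in [6] that the core acts only through a boundary condition.

Mathematical derivations exist for slowly varying external fields [7, 8] and for single-valued deformations [9, 10]. Eigenvalue asymptotics are known for a perfect crystal with a decaying potential [11], including inverse-square decay in one dimension [12]. For $-\Delta+V$ with an inverse-square tail and no lattice, the logarithmic counting law is due to Kirsch and Simon [13]. Hassell and Marshall [14] obtained a bounded remainder and, under further assumptions, a geometric progression.

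We know of no error estimate for the effective Hamiltonian that admits a nonzero Burgers vector, and of no proof of the boundary condition from the crystal Hamiltonian. We use the basis of [1], standard two-scale correctors, and the theory of conical points [15–17]. The idea that an attractive inverse-square potential needs a phase at the origin goes back to Case [18].

### 2.2. Form of Effective Hamiltonian and Main Theorem

Put $D=-i\nabla_{x'}$ and $D_y=-i\nabla_y$. In a valley $q$, let $P$ be the transverse part of $q+D_y$, and let $\mathcal T=D-w_1^{\mathsf T}D_y$. Define

$$L_0=(q+D_y)^2+V_0-E_*,\qquad L_1=2P\cdot\mathcal T+V_1,\qquad L_2=\mathcal T^2-2P\cdot w_2^{\mathsf T}D_y+V_2 .$$

Let $\Pi$ project onto $\ker L_0$ on the torus, and let $S=L_0^{-1}(1-\Pi)$. Taking direct sums over the valleys, set

$$U=\Pi L_1\Pi,\qquad h=\Pi(L_2-L_1SL_1)\Pi.\tag{2}$$

Since $E_*$ is an edge, $\Pi P\Pi=0$. Hence the deformation potential $U(x')$ is a Hermitian matrix, homogeneous of degree $-1$.

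The operator $h$ is a symmetric matrix differential operator, homogeneous of degree $-2$. Its principal part is the effective-mass operator $M(D)$, and $M(\xi)\ge c|\xi|^2$ by our assumption on the bands. It includes a term linear in $\nabla w$, of the kind found in [5].

Choose bases $\phi_\alpha$ of the kernels, orthonormal for the normalized measure on the torus. A vector envelope $f(x')$ gives the wave function

$$\Phi f=\chi_1\sum_\alpha e^{iq_\alpha\cdot x}\phi_\alpha(y(x))f_\alpha(x').$$

Let $W_s$ have the norm $\|\psi\|_s=\|\rho^{-s-1}\psi\|_{L^2}$, where $\rho=\max(r,1)$ for wave functions and $\rho=r$ for envelopes. Thus $W_{-1}=L^2$, and the dual of $W_s$ is $W_{-s-2}$.

Let $\mathcal Z_\sigma$ consist of the solutions of $hz=0$ that are finite sums of terms $r^\lambda(\log r)^j\varphi(\theta)$ with $\operatorname{Re}\lambda=\sigma$. Put $\Sigma=\{\sigma:\mathcal Z_\sigma\ne0\}$ and $\mathcal Z(s',s)=\bigoplus_{s'<\sigma<s}\mathcal Z_\sigma$. We use the following standard facts [15, 16].

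- The set $\Sigma$ is discrete and symmetric about 0, and each $\mathcal Z_\sigma$ is finite-dimensional.
- For $s\notin\Sigma$, $h$ is an isomorphism from $\{f:[f]_2\in W_{s-2}\}$ onto $W_{s-2}$. Its inverse is denoted by $h_s^{-1}$.
- For $s'<s$ outside $\Sigma$, every solution of $hz=0$ in $W_s+W_{s'}$ belongs to $\mathcal Z(s',s)$.
- The skew-Hermitian flux form $\omega(z,z')=\langle[h,\chi_t]z,z'\rangle$ is independent of $t$. It pairs $\mathcal Z_\sigma$ nondegenerately with $\mathcal Z_{-\sigma}$, and trivially with every other $\mathcal Z_{\sigma'}$.

Suppose that $1\notin\Sigma$, and put $\mathcal Z=\mathcal Z(-1,1)$. If $f$ and $hf$ are in $L^2(\mathbb R^2\setminus0)$, then

$$f=z+f',\qquad z\in\mathcal Z,\qquad f'=h_1^{-1}hf,\qquad \|[f']_2\|\le C\|hf\|.\tag{3}$$

The boundary term in Green's formula for two such functions is $-\omega(z_1,z_2)$. So if $\mathcal L\subset\mathcal Z$ equals its own $\omega$-orthogonal complement, the condition $z\in\mathcal L$ defines a self-adjoint operator $h_{\mathcal L}$ [17].

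**Theorem 1.** *Let $U=0$.*

*(a) For $\sigma\in\Sigma$ and small $\eta>0$, every solution of $A\psi=0$ in $W_{\sigma+\eta}$ equals $\Phi z$ modulo $W_{\sigma-\eta}$, for a unique $z\in\mathcal Z_\sigma$. The spaces $\mathcal L_\sigma$ of these leading terms satisfy*
$$\mathcal L_\sigma=\{z\in\mathcal Z_\sigma:\ \omega(z,\mathcal L_{-\sigma})=0\}.$$

*(b) Suppose also that $1\notin\Sigma$. Put $\mathcal L=\bigoplus_{|\sigma|<1}\mathcal L_\sigma$, and let $P_0$ be the finite-rank projection onto the $L^2$ kernel of $A$. There is $a>0$ such that, as $\kappa\to0$,*

$$\kappa^2\left\|(A-i\kappa^2)^{-1}(1-P_0)-\Phi(h_{\mathcal L}-i\kappa^2)^{-1}\Phi^*\right\|\le C\kappa^a.\tag{4}$$

Thus the whole effect of the core is contained in $P_0$ and in the finite-dimensional space $\mathcal L$, which may mix valleys and angular channels. The condition $1\notin\Sigma$ does not involve the core. The case $1\in\Sigma$ is not covered by (b), and the exponent $a$ is not optimized.

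### 2.3. Three Properties of Deformation Basis

The lemmas of this section hold for any $U$.

**Lemma 1 (orthogonality).** *If $f$ or $g$ vanishes for $r<2$, then*
$$|\langle\Phi f,\Phi g\rangle-\langle f,g\rangle|\le C\int\big([f]_1|g|+|f|[g]_1\big)\,dx'.$$

*Proof.* The coefficient of $\bar f_\alpha g_\beta$ in the difference is $e^{i\xi\cdot x}p(y(x))$, where $\xi=q_\beta-q_\alpha$ and $p$ is periodic. Either $\xi$ is not a reciprocal lattice vector, or $\xi=0$ and $p$ has zero mean. In both cases $p=(i\xi+\nabla_y)\cdot\mathbf p$ with $\mathbf p$ smooth and periodic. The coefficient therefore equals $\operatorname{div}(e^{i\xi\cdot x}\mathbf p(y(x)))+O(1/r)$. Integrate by parts. ∎

**Lemma 2 (correctors).** *There is a local linear map $J$ such that $Jf=0$ for $r<1$ and, for $r\ge1$,*
$$|Jf-\Phi f|+|A\Phi f|\le C([f]_1+[f]_2),$$
$$|AJf-\Phi(U+h)f|\le C([f]_3+[f]_4+r^{-\delta}[f]_2).$$

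*Proof.* On functions $e^{iq\cdot x}\Psi(x',y(x))$ the operator $A$ acts as $L_0+L_1+L_2+L_3$. Each term of $L_3$ either contains no $D$ and has coefficient $O(r^{-2-\delta})$, or contains one $D$ and has coefficient $O(r^{-2})$. In each valley put
$$\Psi_0=\sum f_\alpha\phi_\alpha,\qquad\Psi_1=-SL_1\Psi_0,\qquad\Psi_2=-S(L_2\Psi_0+L_1\Psi_1),$$
and let $Jf=\chi_1\sum_qe^{iq\cdot x}(\Psi_0+\Psi_1+\Psi_2)$.

The function $\Psi_j$ and its $y$-derivatives are $O([f]_j)$. We have $L_0\Psi_0=0$, $L_0\Psi_1+L_1\Psi_0=Uf$ and $L_0\Psi_2+L_1\Psi_1+L_2\Psi_0=hf$. What remains is $L_2\Psi_1+(L_1+L_2)\Psi_2+L_3\sum\Psi_j$, together with cutoff terms on $1\le r\le2$. These satisfy the stated bound. ∎

**Lemma 3 (completeness).** *Let $R$ be large and let $g\in L^2(X)$ be supported in $r\ge R$. Then $g=A\psi+\Phi F+e$, where $\psi,F,e$ are linear in $g$, are supported within distance $CR^{1/2}$ of its support, and satisfy*
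$$\|\psi\|_{H^2}\le CR^{1/3}\|g\|,\qquad\|\nabla^jF\|\le C_jR^{-j/6}\|g\|,\qquad\|e\|\le CR^{-1/6}\|g\|.$$

*Proof.* Put $\epsilon=R^{-1/6}$. First consider the ideal crystal, and decompose $g$ into Bloch components $g(p)$.

At distance at least $\epsilon$ from the valleys, the fibre of $H_0-E_*$ has an inverse of norm $O(\epsilon^{-2})$ from $L^2$ to $H^2$. For $p=q+\xi$ with $|\xi|<\epsilon$, the fibre maps $Sg(p)$ to $(1-\Pi)g(p)+O(\epsilon\|g(p)\|)$. The remaining parts $\Pi g(p)$ give the edge Bloch waves times an envelope with Fourier support in $|\xi|\le\epsilon$. This proves the three bounds for the ideal crystal and all its translates.

Now take a smooth partition $\sum\vartheta_n^2=1$ by squares of side $R^{1/2}$. On a square meeting the support of $g$, the displacement is constant up to $O(R^{-1/2})$. There $V$ and $\Phi$ differ by $O(R^{-1/2})$ from those of a translated ideal crystal. Decompose $\vartheta_ng$ in that crystal, multiply by $\vartheta_n$, and sum. The changes in $V$ and $\Phi$ and the commutators $[A,\vartheta_n]$ add at most $CR^{-1/2}\epsilon^{-2}\|g\|=CR^{-1/6}\|g\|$ to $e$. ∎

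### 2.4. Derivation of Boundary Condition

Let $U=0$ and $\gamma=\min(\delta,1/6)$. In this section the weights $s,s'$ lie outside $\Sigma$.

Put $\mathcal D_s=\{\psi\in W_s:A\psi\in W_{s-2}\}$, with the graph norm. Let $\mathcal D_s^0$ be the closure of the compactly supported $H^2$ functions in it. Green's identity $\langle A\psi,\psi'\rangle=\langle\psi,A\psi'\rangle$ holds for $\psi\in\mathcal D_s^0$ and $\psi'\in\mathcal D_{-s}$.

Extending it to all of $\mathcal D_s$ needs an argument, because $[A,\chi_t]$ is of order $1/t$ rather than $1/t^2$. Two kinds of functions plainly belong to $\mathcal D^0_s$:

- any $\psi\in W_{s-1}$ with $A\psi\in W_{s-2}$, by cutting off $\psi$, since ellipticity gives $\nabla\psi\in W_{s-1}$;
- any $Jf$ with $[f]_2+[f]_3+[f]_4\in W_{s-2}$ on $r\geq1$, by cutting off $f$ and using Lemma 2.

*Step 1: an approximate inverse.* Given $g\in W_{s-2}$, apply Lemma 3 to its dyadic pieces and include the innermost piece in $e$. This gives $g=A\psi+\Phi F+e$, where $\psi\in W_{s-5/3}$ and $e\in W_{s-2-1/6}$. The decomposition does not depend on $s$.

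Put $f=h_s^{-1}F$ and $G_sg=\psi+Jf$. Interior elliptic estimates on dyadic annuli give $[f]_3+[f]_4\in W_{s-2-1/6}$ on $r\ge1$. By Lemma 2,

$$AG_s=1+\mathcal E_s,\qquad G_s:W_{s-2}\to\mathcal D_s^0,\qquad\mathcal E_s:W_{s-2}\to W_{s-2-\gamma},$$

and both maps are bounded.

*Step 2: solvability.* For $\psi\in\mathcal D_s$ and $g\in W_{-s-2}$,

$$\langle\psi,g\rangle=\langle A\psi,G_{-s}g\rangle-\langle\psi,\mathcal E_{-s}g\rangle.\tag{5}$$

Hence $\|\psi\|_s\le C\|A\psi\|_{s-2}+C\|\psi\|_{s+\gamma}$. The embedding $\mathcal D_s\subset W_{s+\gamma}$ is compact. Therefore $\mathcal N_s=\{\psi\in W_s:A\psi=0\}$ is finite-dimensional, and

$$\operatorname{dist}_{W_s}(\psi,\mathcal N_s)\le C\|A\psi\|_{s-2}.\tag{6}$$

By the Hahn–Banach theorem, every $g\in W_{-s-2}$ orthogonal to $\mathcal N_s$ belongs to $A\mathcal D_{-s}$.

*Step 3: leading terms.* Let $s'<s\le s'+\gamma$, $\psi\in W_s$ and $A\psi\in W_{s'-2}$. We show that $\psi-Jz\in\mathcal D_{s'}$ for a unique $z\in\mathcal Z(s',s)$.

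For $z'\in\mathcal Z(-s,-s')$ define
$$\Omega(\psi,z')=\langle A\psi,Jz'\rangle-\langle\psi,AJz'\rangle.$$
Both integrals converge, since Lemma 2 gives $AJz'\in W_{-s'-2-\gamma}$. We claim that

$$\Omega(Jz,z')=\omega(z,z')\qquad\text{for }z\in\mathcal Z(s',s).\tag{7}$$

Green's identity allows us to replace $z$ by $\chi_tz$ on the left. As $t\to\infty$, Lemma 2 leaves only $\langle\Phi[h,\chi_t]z,Jz'\rangle$. By Lemmas 1 and 2 this is $\omega(z,z')+O(t^{s-s'-1})$, which proves (7).

Since $\omega$ is nondegenerate, exactly one $z$ makes $\Omega(\psi-Jz,\cdot)$ vanish. This vanishing is necessary for $\psi-Jz\in\mathcal D_{s'}$, because $Jz'\in\mathcal D^0_{-s'}$.

To see that it is sufficient, replace $\psi$ by $\psi-Jz$. For compactly supported $g$ we have $G_{-s}g-G_{-s'}g=Jz'$ with $z'\in\mathcal Z(-s,-s')$. As $\Omega(\psi,z')=0$, identity (5) holds with $s'$ in place of $s$. Its right side is at most $C(\|A\psi\|_{s'-2}+\|\psi\|_s)\|g\|_{-s'-2}$. Thus $\psi\in W_{s'}$.

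*Step 4: Green's identity.* For $\psi\in\mathcal D_s$, apply Step 3 to $\psi-G_sA\psi$, with $s-\gamma\le s'\le s-\gamma/2$. This gives $\mathcal D_s\subset\mathcal D_s^0+\mathcal D_{s'}$. After finitely many repetitions $s'\le s-1$, and then $\mathcal D_{s'}\subset\mathcal D_s^0$. So $\mathcal D_s=\mathcal D_s^0$.

*Proof of Theorem 1(a).* The first statement follows from Step 3, since $Jz-\Phi z\in W_{\sigma-\eta}$.

An element $z\in\mathcal Z_\sigma$ belongs to $\mathcal L_\sigma$ exactly when $AJz\in A\mathcal D_{\sigma-\eta}$. By Steps 2 and 4, this means that $AJz$ is orthogonal to every $\psi\in\mathcal N_{-\sigma+\eta}$. Write $\psi=Jz'+\psi'$, with $z'\in\mathcal L_{-\sigma}$ and $\psi'\in\mathcal D_{-\sigma-\eta}$. Since $A\psi'=-AJz'$, Green's identity and (7) give
$$\langle AJz,\psi\rangle=\langle AJz,Jz'\rangle-\langle Jz,AJz'\rangle=\omega(z,z').\qquad∎$$

### 2.5. Proof of Resolvent Estimate

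Fix $0<\eta\le\gamma/2$ so that distinct points of $(\Sigma\cap[-2,2])\cup\{\pm1\}$ are more than $2\eta$ apart. Put
$$R=\kappa^{-1+\eta/10},\qquad\varepsilon=(\kappa R)^\eta=\kappa^{\eta^2/10}.$$
Then $(\kappa R)^{-2}R^{-\eta/2}\le\varepsilon$. We prove (4) with $a=\eta^2/10$. Let $|\cdot|_t$ denote the $L^2$ norm over $r<t$.

*Step 1: envelopes near the line.* The space $\mathcal Z$ is finite-dimensional and invariant under dilations. So $|z|_t$ is comparable, uniformly in $t$, to the norm of $z$ on an annulus of size $t$. It also controls the components $z_\sigma$ and the scaled derivatives there. Moreover $|z|_t\le C(t/t')^\eta|z|_{t'}$ for $t\le t'$.

Suppose that $\|f\|\le C\kappa^{-2}$ and $\|hf\|\le C$. Then (3) gives $|f'|_t\le Ct^2$ and $|z|_{1/\kappa}\le C\kappa^{-2}$. Hence

$$|z|_R+|f|_R\le C\varepsilon\kappa^{-2},\qquad\|[f]_j\|_{L^2(r>R/8)}\le C\kappa^{-2}R^{-j}\quad(j=1,2).\tag{8}$$

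The second bound is the interior elliptic estimate on discs of radius comparable to $R$.

*Step 2: wave functions near the line.* By Section 2.4, $\ker A=\mathcal N_{-1}=\mathcal N_{-1-\eta}$. Thus every $\psi_0\in\ker A$ has norm at most $Ct^{-\eta}\|\psi_0\|$ on $r>t$.

We can also write $\mathcal N_1=\ker A\oplus\{\psi_z:z\in\mathcal L\}$, where $\psi_z$ is linear in $z$ and $\psi_z-\Phi z\in W_{\sigma-\eta}$ for $z\in\mathcal L_\sigma$. Then
$$|\psi_z-\Phi z|_t\le Ct^{-\eta/2}|z|_t\qquad(t\geq1).$$
By Lemma 1, for large $t$ the norm of $\psi_z$ on $t/2<r<t$ is comparable to $|z|_t$.

Let $\|g_0\|=1$ and $v=(A-i\kappa^2)^{-1}(1-P_0)g_0$, so that $\|v\|\le\kappa^{-2}$ and $\|Av\|\le1$. By (6) with $s=1$,
$$v=\psi_0+\psi_{z_v}+v',\qquad\psi_0\in\ker A,\qquad z_v\in\mathcal L,\qquad|v'|_t\le Ct^2.$$

At $t=1/\kappa$, the norms on the annulus and on the disc give respectively
$$|z_v|_t\le C(\kappa^{-2}+\kappa^\eta\|\psi_0\|),\qquad\|\psi_0\|\le C(\kappa^{-2}+|z_v|_t).$$
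Both quantities are therefore $O(\kappa^{-2})$, and $|z_v|_R\le C\varepsilon\kappa^{-2}$.

Splitting the equation $\langle v,\psi_0\rangle=0$ at $r=R$ gives $\|\psi_0\|\le C(|z_v|_R+R^2+\kappa^{-2}R^{-\eta})$. Consequently

$$|v|_R\le C\varepsilon\kappa^{-2},\qquad\|v-\Phi z_v\|_{L^2(R/4<r<R/2)}\le CR^2.\tag{9}$$

*Step 3: the outer region.* Put $f_0=(h_{\mathcal L}-i\kappa^2)^{-1}\Phi^*g_0$ and $d=v-\Phi f_0$. By (8) and (9), $|d|_R\le C\varepsilon\kappa^{-2}$. It remains to bound $\langle d,g\rangle$ for a unit vector $g$ supported in $r\ge R$.

Write $g=A\psi+\Phi F+e$ by Lemma 3. Lemmas 1–3 and (8) give
$$|\langle d,e\rangle|+|\langle Ad,\psi\rangle|+|\langle\Phi f_0,\Phi F\rangle-\langle f_0,F\rangle|\le C\kappa^{-2}R^{-1/6}.$$
So it suffices to prove

$$\langle v,\Phi F\rangle=\langle f_0,F\rangle+O(\varepsilon\kappa^{-2}).\tag{10}$$

Let $f=(h_{\mathcal L}+i\kappa^2)^{-1}F=z+f'$, as in (3), and write $\chi=\chi_{R/4}$, so that $\chi F=F$. Elliptic regularity for $hf=F-i\kappa^2f$ bounds $[f]_3+[f]_4$ in $L^2(r>R/4)$ by $C(\kappa R)^{-2}R^{-1/6}$. Lemma 2 then gives

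$$(A+i\kappa^2)J\chi f=\Phi F+\Phi[h,\chi]f+O_{L^2}(\varepsilon).$$

Pair this with $v$. The left side becomes $\langle(1-P_0)g_0,J\chi f\rangle$. Both $P_0J\chi f$ and $J\chi f-\Phi f$ have norm $O(\varepsilon\kappa^{-2})$. Up to this error, the left side is $\langle\Phi^*g_0,f\rangle=\langle f_0,F\rangle$.

For the commutator term, (3) and (8) give $\|[h,\chi]f'\|\le C$ and $\|[h,\chi]z\|\le CR^{-2}\varepsilon\kappa^{-2}$. By (9) and Lemma 1,
$$\langle v,\Phi[h,\chi]f\rangle=\overline{\omega(z,z_v)}+O(\varepsilon\kappa^{-2}).$$
The flux vanishes because $z$ and $z_v$ both lie in $\mathcal L$. This proves (10), and hence Theorem 1. ∎

## 3. Electron States Bound to Dislocation

Let $N(\kappa)$ be the number of eigenvalues of $A$ in $(-E_0,-\kappa^2)$, counted with multiplicity. The upper bound in Section 3.2, which applies to every $U$, shows that the spectrum there consists of finitely many eigenvalues.

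We use the IMS formula: for $\sum\vartheta_n^2=1$, a quadratic form equals the sum of its values on the $\vartheta_n\psi$, up to terms of second order in derivatives of the $\vartheta_n$.

### 3.1. Levels in Absence of Deformation Potential

For real $\tau$, the operator $h(i\tau)=r^{2-i\tau}hr^{i\tau}$ is self-adjoint on the circle. The function $n_-(h(i\tau))$ has compact support and finitely many jumps. Put
$$\Lambda=\int_{-\infty}^\infty n_-(h(i\tau))\,d\tau .$$

**Theorem 2.** *Let $U=0$ and $1\notin\Sigma$.*

*(a) For every core, $N(\kappa)=\dfrac\Lambda{2\pi}\log\dfrac1\kappa+O(1)$.*

*(b) Let $\Lambda>0$. Number in increasing order the eigenvalues $\lambda_n$ of $A$ in $(-E_0,0)$ and $\lambda'_n$ of $h_{\mathcal L}$ in $(-1,0)$. Then, for some integer $n_0$,*
$$\lambda_n=\lambda'_{n+n_0}\big(1+O(|\lambda_n|^{a/4})\big).$$

*(c) Suppose that $\mathcal Z_0$ is spanned by two homogeneous functions of degrees $i\tau_1,i\tau_2$, with $\tau_1<\tau_2$. Suppose also that each $\mathcal L_\sigma$ with $0<|\sigma|<1$ is invariant under dilations. Then $\Lambda=\tau_2-\tau_1$ and, for some $B,a'>0$,*
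$$\lambda_n=-Be^{-4\pi n/\Lambda}\big(1+O(e^{-a'n})\big).$$

The invariance in (c) holds if there is no threshold resonance, that is, if $\mathcal L_\sigma=0$ for $-1<\sigma<0$. It holds for every core if each of these $\mathcal Z_\sigma$ consists of homogeneous functions of a single degree.

*Proof. Counting for $h_{\mathcal L}$.* The number of eigenvalues in $(-\kappa_2^2,-\kappa_1^2)$ is the index of $\operatorname{Re}\langle(h+\kappa_2^2)f,(h+\kappa_1^2)f\rangle$. The graph closure of $C_c^\infty(\mathbb R^2\setminus0)$ has codimension $\dim\mathcal L$ in the domain. So this number is $m(T)+O(1)$, where $m$ is the index on $C_c^\infty$. By scaling, $m$ depends only on $T=\log(\kappa_2/\kappa_1)$.

Take $\kappa_2=1$, $\kappa_1=\kappa$, and use $t=\log r$. The form $\langle f,hf\rangle$ becomes a translation-invariant form $\mathfrak h$ on the cylinder, bounded below. With period $T$ in $t$, its index is
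$$\sum_{\tau\in2\pi\mathbb Z/T}n_-(h(i\tau))=\Lambda T/2\pi+O(1).$$

By (3), $\|hf\|\ge c\|r^{-2}f\|$ on $C_c^\infty$. Our form, divided by $1+\kappa^2$, is therefore bounded below by $\mathfrak h+c'(e^{-2t}+e^{2(t-T)})$. Outside $[-C,T+C]$ the added potential dominates both the lower bound of $\mathfrak h$ and the IMS error. Localizing and comparing with the periodic problem gives $m(T)\le\Lambda T/2\pi+O(1)$.

In particular, the negative spectrum is discrete, with boundedly many eigenvalues in each interval of fixed ratio. Additivity of the count gives $m(T+T')=m(T)+m(T')+O(1)$. Hence $m(T)=\bar mT+O(1)$ for a constant $\bar m$.

To bound $\bar m$ below, fix $\epsilon>0$. For large $\ell$, the $\ell$-periodic problem has at least $(\Lambda/2\pi-\epsilon)\ell$ eigenvalues below a negative constant independent of $\ell$. Cut it open with an IMS partition whose second piece has length $\sqrt\ell$. The error is $O(1/\ell)$, and the second piece has index $O(\sqrt\ell)$. So $\mathfrak h$ is negative on a subspace of $C_c^\infty((0,\ell)\times S^1)$ of dimension at least $(\Lambda/2\pi-2\epsilon)\ell$.

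On translates of this fixed subspace, the other terms of our form are $O(e^{-2t}+e^{2(t-T)})$. Filling $[C,T-C]$ with disjoint translates and letting $\epsilon\to0$ gives $\bar m=\Lambda/2\pi$.

*Comparison with $A$.* Put $\varepsilon=\kappa^a$. On the spectral subspace $|h_{\mathcal L}|\le\varepsilon^{-1/2}\kappa^2$, Lemma 1 and (8) give $\|\Phi f\|^2=(1+O(\varepsilon^{1/2}))\|f\|^2$. By polar decomposition, $\Phi$ is within $C\varepsilon^{1/2}$ of an isometry $I$ there. Extend $I$ by zero. On the complement the scaled resolvent has norm at most $\varepsilon^{1/2}$.

Thus (4) holds with $I$ in place of $\Phi$ and error $C\varepsilon^{1/2}$. Both operators in it are now normal, with spectra in the closure of $\{(\lambda-i)^{-1}:\lambda\in\mathbb R\}$, which is a circle. Apply the min–max principle to $|Y-\zeta|^2$, where $Y$ is either operator and $\zeta$ is the midpoint of an arc.

This gives the following for closed intervals in a fixed compact part of $(-\infty,0)$. The number of eigenvalues of $A/\kappa^2$ in the interval is at most that of $h_{\mathcal L}/\kappa^2$ in its $C\varepsilon^{1/2}$-neighbourhood, and conversely.

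Choose $e_j\in[-2\cdot4^{-j},-4^{-j}]$ at distance at least $c4^{-j}$ from the spectrum of $h_{\mathcal L}$, and take $\kappa=2^{-j}$. For large $j$ the two operators have equally many eigenvalues in $[e_j,e_{j+1}]$. This proves (a). Applying the comparison to the intervals $[e_j,\lambda]$ proves (b).

*The progression.* In case (c) there are no logarithmic solutions in $\mathcal Z_0$. So one eigenvalue of $h(i\tau)$ crosses zero with nonzero derivative at each $\tau_j$, and $\Lambda=\tau_2-\tau_1$. Dilation by $e^{2\pi/\Lambda}$ acts as a scalar on $\mathcal Z_0$, and therefore preserves $\mathcal L$. The spectrum of $h_{\mathcal L}$ is then invariant under multiplication by $e^{4\pi/\Lambda}$. By the counting law there is exactly one negative eigenvalue per period. Now apply (b). ∎

### 3.2. Levels in Deformation Potential of Edge Dislocation

**Theorem 3.** *For every $U$ and every core,*
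$$\lim_{\kappa\to0}\kappa^2N(\kappa)=C_U=\frac1{4\pi^2}\iint n_-\big(M(\xi)+U(x')+1\big)\,d\xi\,dx'.$$

In linear elasticity $w_1$ is odd in $x'$. If $V_1$ is linear in $w_1$, then $U$ is odd too, and $C_U>0$ unless $U=0$. The levels then behave as $-C_U/n$. For $M=|\xi|^2$ and $U=\cos\theta/r$ one gets $C_U=1/16$, the semiclassical value for the model equation studied in [19]. Theorem 3 is the analogue for a dislocation of Raikov's theorem [11].

*Proof.* $N(\kappa)$ is the index of $Q[\psi]=\operatorname{Re}\langle(A+E_0)\psi,(A+\kappa^2)\psi\rangle$. We let $\kappa\to0$, then $K\to\infty$, then $\epsilon\to0$.

*Lower bound.* Fill $\epsilon<\kappa^2r<1/\epsilon$ with disjoint squares of side $K/\kappa$ and centres $x_n$. By Weyl's law, $M(D)+U(x_n)+(1+\epsilon)\kappa^2$ is negative on a space of test functions in each square, of dimension at least
$$K^2\Big(\frac1{4\pi^2}\int n_-\big(M(\xi)+\kappa^{-2}U(x_n)+1+2\epsilon\big)d\xi-o_K(1)\Big).$$
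After rescaling, these spaces can be taken from a finite list, because $\kappa^{-2}U(x_n)$ stays in a compact set. On them Lemmas 1 and 2 give
$$Q[Jf]=E_0\langle f,(M(D)+U(x_n)+\kappa^2)f\rangle+o(\kappa^2)\|f\|^2<0.$$
Summing over the squares gives $\liminf\kappa^2N\ge C_U$.

*Upper bound.* Cutoffs varying on a length $\ell$ produce an IMS error $C\ell^{-2}\|\vartheta_n\psi\|_{H^2}^2$ in $Q$. First separate the regions inside and outside $r\asymp\epsilon\kappa^{-2}$, with error coefficient $o(\kappa^2)$.

Partition the inner region into a fixed large disc, which contributes $O(1)$ to the index, and $O(\epsilon\kappa^{-2})$ boxes of side comparable to $\sqrt r$. Partition the outer region into boxes of side $K/\kappa$ that overlap in a fraction $O(\epsilon)$ of their area. Take all boxes similar to a cell of the projected lattice.

In a box of side $\ell$, use $y$ as coordinate and freeze $w$ and $V_1$ at the centre $x_n$. This replaces $A$ by a periodic operator, with error $O(\ell/r^2)$ from $H^2$ to $L^2$. The total error coefficient $\beta_n$ is $O(1/r)$ in the inner boxes and $O(\kappa^2/(\epsilon K)^2)+o(\kappa^2)$ in the outer ones.

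Impose periodic boundary conditions on a slightly larger box made of lattice cells. The index is at most the number of Bloch eigenvalues in $(-E_0-C\beta_n,-\kappa^2+C\beta_n)$ at the allowed quasi-momenta. These occur only at $p=q+\xi$ with $|\xi|^2\le C(1/r+\beta_n)$. By perturbation theory and $\Pi P\Pi=0$, they are the eigenvalues of $M(\xi)+U(x_n)$, up to $O(|\xi|^3+|\xi|/r+r^{-2})$.

Each inner box thus contributes $O(1)$, and boxes with $r>C\kappa^{-2}$ contribute nothing. The other boxes give a Riemann sum for $\kappa^{-2}C_U$, up to an area factor $1+O(\epsilon)$ and an energy shift $o_K(1)\kappa^2$. Hence $\limsup\kappa^2N\le C_U$. ∎

### 3.3. Screw Dislocation along Symmetry Axis

Let $u=(0,0,b\theta/2\pi)$ and $\mathbf w=\nabla u_3$. Suppose that $V_1$ is linear in $\mathbf w$, and that $V_2$ is quadratic in $\mathbf w$ plus linear in $\nabla\mathbf w$. Suppose that these couplings and $V_0$ are invariant under a rotation of order at least three about the line, and that the edge has a single Bloch wave.

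There is no invariant transverse vector, so $U=0$. Invariant second-rank tensors are combinations of $\delta_{ij}$ and $\epsilon_{ij}$, and $\operatorname{div}\mathbf w=\operatorname{curl}\mathbf w=0$. Hence (2) becomes

$$h=\mu\left[\Big(D-\zeta\frac{\hat\theta}r-\alpha\frac{\hat r}r\Big)^2+\frac\beta{r^2}\right],$$

with real constants and $\mu>0$. The factor $r^{i\alpha}$ removes $\alpha$ and leaves the equation of [1, Section 3.3].

The exponents are $i\alpha\pm\sqrt{b_m}$, where $b_m=(m-\zeta)^2+\beta$ and $m\in\mathbb Z$. Theorems 1 and 2 apply if no $b_m$ equals 1, and
$$\Lambda=2\sum_{b_m<0}\sqrt{-b_m}.$$
Suppose also that exactly one $b_m=-\nu^2$ is negative and none is zero. Then the exact levels satisfy $\lambda_{n+1}/\lambda_n\to e^{-2\pi/\nu}$ for every core. This establishes for the crystal Hamiltonian the progression found from the effective equation in [1, Section 3.4].

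This case does occur. Take $\Gamma=\ell\mathbb Z^2\times\mathbb Z$, $b=1$, $k=0$, and $V=V_0(y(x))$ outside the core, where
$$V_0=K\ell^{-2}\big(\cos(2\pi y_1/\ell)+\cos(2\pi y_2/\ell)\big)+v(y_3).$$
Fix $K$ so large that the first transverse band is isolated. For large $\ell$ its top is a simple, nondegenerate upper edge of $H_0$, with reciprocal mass $\mu$ independent of $\ell$. The Bloch function is $\phi_\perp(y')\varphi(y_3)$, where $\varphi$ is the real normalized periodic ground state of $v$.

Since $\varphi'\perp\varphi$, the terms linear in $\mathbf w$ vanish. The operator $S$ is bounded uniformly in $\ell$ on the excited longitudinal states, and $\|P\phi_\perp\|=O(1/\ell)$. So (2), with the signs for an upper edge, gives
$$h=\mu\big(D^2-\nu^2r^{-2}\big),\qquad\nu^2=\frac{\|\varphi'\|^2}{4\pi^2\mu}\big(1+O(\ell^{-2})\big).$$
For a weak nonconstant $v$ we have $0<\nu<1$, and all the conditions above hold. The screw dislocation then binds infinitely many holes, with level ratio tending to $e^{-2\pi/\nu}$, whatever its core.
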